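\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\W}{{\rm W}}
\newcommand{\dual}{{\sharp}}
\newcommand{\bid}{\varpi}
\newcommand{\push}{{\textstyle\int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\tr}{{\rm tr}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{facts}[defi]{Facts}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}

\title{A short construction of push-forwards for Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Calm\`es and Hornbostel that coherent Witt groups have push-forwards along proper morphisms of separated noetherian schemes. This includes the fact that $f^!$ preserves dualizing complexes, which need not have finite injective dimension. The only property of $f^!$ that we use is its defining adjunction, and there is no reduction to projective space.
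\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A cohomology theory of schemes becomes much easier to compute once it has push-forwards. For the coherent version of Balmer's Witt groups \cite{Balmer00}, these were constructed by Calm\`es and Hornbostel \cite[Theorem 4.4]{CH11}: a proper morphism $f:X\to Y$ of separated noetherian $\bbZ[1/2]$-schemes and a dualizing complex $K$ on $Y$ give homomorphisms
$$\W^i(X,f^!K)\to \W^i(Y,K),\qquad i\in\bbZ.$$
There is no hypothesis of regularity, flatness or projectivity, and no bound on Krull dimensions or on the injective dimension of $K$. Finite morphisms had been treated by Gille \cite{Gille03} and projective morphisms of smooth varieties by Nenashev \cite{Nenashev09}; see \cite{HX} for later work on Grothendieck--Witt spectra. This article gives a short proof of the theorem of Calm\`es and Hornbostel (Theorem \ref{main_theo}), including its conditional form for morphisms that are not proper.

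\medskip
There are two things to prove. The formal one is that the derived direct image $f_*$ respects the dualities. In \cite{CH11} it is deduced from the calculus of adjunctions in the companion article \cite{CH09}, after comparing two internal Homs by means of the quasi-coherator. The geometric one is that $f^!K$ is dualizing. Its proof in \cite[Proposition 3.9]{CH11}, due to Neeman, localizes $f^!$ and factors $f$ locally through a projective space. It then uses results of \cite{Neeman10} on immersions, the computation of $f^!$ for $\bbP^n$, and Beilinson's theorem.

Another route to the geometric statement has since become available. Balmer, Dell'Ambrogio and Sanders \cite[Section 5]{BDS} show that $f^!K$ is dualizing for the category of those $M$ such that
\begin{equation}\tag{$*$}\label{star}
f_*(P\otimes M)\ \text{is bounded coherent for every perfect complex }P,
\end{equation}
provided $f_*$ preserves perfect complexes. The difficulty is then to show that \eqref{star} forces $M$ to be bounded coherent, which they do for projective schemes over a regular base. For proper morphisms, versions of this implication are proved by Ben-Zvi, Nadler and Preygel in characteristic zero \cite[Section 3]{BZNP}, in the Stacks Project by a derived Chow lemma \cite{Stacks}, and by Neeman through approximable triangulated categories \cite{Neeman18}. The most recent treatment we know is that of Sanders \cite{Sanders}, who uses Beilinson's resolution and descent of pseudo-coherence along proper surjections, and who reports a further proof by Rossanigo.

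\medskip
Our contribution is a direct proof of this implication (Proposition \ref{detect_prop}). Suppose that $Y$ is affine, and embed an affine open $U\subset X$ as a closed subscheme of $\bbA^n_Y$ by functions $x_1,\dots,x_n$. The graph of this embedding is closed in $\bbA^n_X$, and in $\bbA^n_U$ it is cut out by the regular sequence $t_1-x_1,\dots,t_n-x_n$. So its structure sheaf is perfect, however singular $f$ may be. It is therefore built in finitely many steps from perfect complexes pulled back from $X$. Consequently $M|_U$, regarded on $\bbA^n_Y$, is built in finitely many steps from pull-backs of the complexes in \eqref{star}. This gives boundedness and coherence together.

Two known ideas lie behind this argument. The derived Chow lemma uses the graph of $U$ as an integral kernel, but takes its closure in $\bbP^n_X$, where it need not be perfect. Building a perfect kernel from external products is the usual way to treat the diagonal of a smooth scheme, as in \cite[Section 3]{BvdB}. We have not seen the two combined in this way.

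For the formal part we push forward pairings, by a cup product followed by the trace. All three compatibilities needed for Witt groups then come from a single formula, \eqref{key_eq} below. We claim no new idea here: this is how Scharlau transfers are defined \cite{Scharlau}, and treating dualities through their pairings is systematic in \cite{Nine}. Likewise, the Yoneda argument of Proposition \ref{iso_prop} is standard \cite{FHM,BDS}, and the deduction of Theorem \ref{dualizing_theo} from Proposition \ref{detect_prop} follows the strategy of \cite{BDS}; see also \cite[Section 3]{Neeman10}.

\medskip
The resulting proof uses no result of \cite{CH09}, \cite{CH11} or \cite{Neeman10}. It needs no localization, base change or computation of $f^!$, no quasi-coherator, no form of Chow's lemma or of Beilinson's theorem, and no approximation by perfect complexes. What it does use about schemes is listed in Facts \ref{cat_facts} and \ref{functor_facts}: the standard properties of $\otimes$, $f^*$ and $f_*$, and the results on compact generation from which Neeman obtains the existence of $f^!$.

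\medskip
Section \ref{pairings_sec} sets up pairings and Section \ref{Witt_sec} recalls Witt groups. Section \ref{functors_sec} contains the formal part of the proof and Section \ref{coherence_sec} the graph argument. The main theorem is proved in Section \ref{push_sec}.

\section{Derived categories and pairings}\label{pairings_sec}

All schemes are separated and noetherian, so all morphisms are separated and quasi-compact. We write $D(X)$ for the derived category of $\cO_X$-modules and $T$ for its suspension. The full subcategories $D_{qc}(X)$ and $D_{b,c}(X)$ consist of the complexes with quasi-coherent homology and with bounded coherent homology. The functors $\otimes$, $f^*$, $f_*$ and the internal Hom $[-,-]$ of $D(X)$ are always derived. A subcategory is \emph{thick} if it is triangulated and closed under direct summands.

\begin{facts}\label{cat_facts}
Let $X$ be a scheme.
\begin{enumerate}
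\item The category $D(X)$ is closed symmetric monoidal, the functors $\otimes$ and $[-,-]$ are exact in each variable, and $\otimes$ preserves $D_{qc}(X)$ \cite[2.4--2.6]{Lipman}. If $A,B\in D_{b,c}(X)$, then $[A,B]\in D_{qc}(X)$ \cite[II.3.3]{RD}.
\item Let $P$ be perfect, that is, locally isomorphic to a bounded complex of finite free modules. Then $P^\vee=[P,\cO_X]$ is perfect, $P\otimes-$ preserves $D_{b,c}(X)$, and the canonical maps $P\to P^{\vee\vee}$ and $P^\vee\otimes M\to[P,M]$ are isomorphisms for all $M\in D(X)$. These assertions are local, and reduce to $P=\cO_X$.
\item The perfect complexes are the compact objects of $D_{qc}(X)$, and they generate it: an object receiving no nonzero map from any of them, or their shifts, is zero \cite[Proposition 2.5]{Neeman96}, \cite[Theorem 3.1.1]{BvdB}.
\item If a set of compact objects generates a triangulated category with coproducts, then every thick subcategory containing this set contains all compact objects \cite[Theorem 2.1]{Neeman96}.
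\end{enumerate}
\end{facts}

Fix $L\in D(X)$ and put $\dual=\dual_L=[-,L]$. A \emph{pairing} is a morphism $b:A\otimes B\to L$. It is determined by its adjoint $\ad(b):A\to\dual B$, and
\begin{equation}\label{nat_eq}
\ad\big(b\circ(u\otimes v)\big)=\dual v\circ\ad(b)\circ u .
\end{equation}
Its \emph{transpose} $b^t:B\otimes A\to L$ is its composite with the symmetry. Let $e_B:\dual B\otimes B\to L$ be the evaluation, so that $b=e_B\circ(\ad(b)\otimes1)$. Let $\sigma$ denote the natural isomorphism $TA\otimes B\simeq T(A\otimes B)\simeq A\otimes TB$. The bidual morphism, and the isomorphism through which $\dual$ commutes with suspension, are
$$\bid_B=\ad(e_B^t):B\to\dual\dual B,\qquad d_B=\ad(e_{TB}\circ\sigma):T\dual TB\to\dual B .$$
Other sign conventions replace $d$ by $-d$ on all schemes at once, which affects nothing below. Since $b^t=e_B^t\circ(1\otimes\ad(b))$, formula \eqref{nat_eq} gives
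\begin{equation}\label{transp_eq}
\ad(b^t)=\dual\ad(b)\circ\bid_B .
\end{equation}

\begin{lemm}\label{twist_lemm}
Let $P$ be perfect and $A\in D(X)$. Then $P^\vee\otimes\dual A\simeq\dual(P\otimes A)$, and the morphisms $P\otimes\bid_A$ and $\bid_{P\otimes A}$ differ by an isomorphism of their targets.
\end{lemm}
\begin{proof}
Let $c:P^\vee\otimes P\to\cO_X$ be the evaluation, and denote the tensor product of two pairings by a dot. The map $\theta=\ad(c\cdot e_A)$ is the canonical isomorphism
$$P^\vee\otimes\dual A\simeq[P,\dual A]\simeq\dual(P\otimes A).$$
Since $c^t$ identifies $P$ with $P^{\vee\vee}$, the map $\theta'=\ad(c^t\cdot e_{\dual A})$ is likewise an isomorphism $P\otimes\dual\dual A\simeq\dual(P^\vee\otimes\dual A)$. Now
$$(c\cdot e_A)^t=c^t\cdot e_A^t=(c^t\cdot e_{\dual A})\circ\big((P\otimes\bid_A)\otimes1\big).$$
Taking adjoints by \eqref{transp_eq} and \eqref{nat_eq}, we get $\dual\theta\circ\bid_{P\otimes A}=\theta'\circ(P\otimes\bid_A)$.
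\end{proof}

\section{Witt groups}\label{Witt_sec}

Whenever Witt groups are mentioned, $2$ is assumed invertible. We use the same definition as \cite{CH11}.

\begin{defi}
An object $L\in D_{qc}(X)$ is \emph{dualizing} if, for every $A\in D_{b,c}(X)$, the complex $\dual_LA$ lies in $D_{b,c}(X)$ and $\bid_A$ is an isomorphism. In this case $\W^i(X,L)$ denotes the $i$-th Witt group of the triangulated category with duality $(D_{b,c}(X),\dual_L,d,\bid)$.
\end{defi}

Recall from \cite{Balmer00} that a symmetric space is an isomorphism $\phi:A\to\dual A$ with $\dual\phi\circ\bid_A=\phi$. The group $\W^0$ is the monoid of isometry classes of symmetric spaces modulo the neutral ones, which are those that fit into a self-dual exact triangle
$$T^{-1}\dual N\longrightarrow N\xrightarrow{\ a\ }A\xrightarrow{\ \dual a\circ\phi\ }\dual N .$$
The shift of the duality $(\dual,d,\bid)$ is $(T\dual,\pm Td,\pm d_{\dual}^{-1}\circ\bid)$, with universal signs. This operation is invertible, and $\W^i$ is the group $\W^0$ of the $i$-th shift. The following is the usual functoriality of these groups \cite[Section 2]{Gille02}.

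\begin{lemm}\label{Witt_lemm}
Let $F$ be an exact functor between triangulated categories with duality, and identify $FT$ with $TF$. Let $\zeta_B:F\dual B\to\dual FB$ be isomorphisms such that, for all $B$ and all $v:B'\to B$,
\begin{align}
\zeta_{B'}\circ F\dual v&=\dual Fv\circ\zeta_B,\tag{a}\label{a_eq}\\
\zeta_{\dual B}\circ F\bid_B&=\dual\zeta_B\circ\bid_{FB},\tag{b}\label{b_eq}\\
\zeta_B\circ Fd_B&=d_{FB}\circ T\zeta_{TB}.\tag{c}\label{c_eq}
\end{align}
Then $(A,\phi)\mapsto(FA,T^i\zeta_A\circ F\phi)$ defines a homomorphism on $\W^i$ for every $i\in\bbZ$.
\end{lemm}
\begin{proof}
The shifted dualities are built from $d$ and $\bid$, so the three identities for $\zeta$ give the same identities for $T^i\zeta$. We may thus take $i=0$. By \eqref{b_eq} and \eqref{a_eq},
$$\dual(\zeta_A\circ F\phi)\circ\bid_{FA}=\dual F\phi\circ\zeta_{\dual A}\circ F\bid_A=\zeta_A\circ F(\dual\phi\circ\bid_A),$$
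so symmetric spaces go to symmetric spaces. Isometries and orthogonal sums are preserved. Finally, apply $F$ to a self-dual exact triangle and replace $F\dual N$ by $\dual FN$ using $\zeta_N$. The result is exact, and it is self-dual by the same identities for $\zeta$ and $T^{-1}\zeta$. So neutral spaces go to neutral spaces.
\end{proof}

\section{The functors $f_*$ and $f^!$}\label{functors_sec}

\begin{facts}\label{functor_facts}
Let $f:X\to Y$ be a morphism.
\begin{enumerate}
\item The exact functor $f^*:D(Y)\to D(X)$ is symmetric monoidal and left adjoint to $f_*$. Its monoidal structure, the unit $\eta$ and the counit are compatible with suspension. Both functors preserve $D_{qc}$ \cite[3.2, 3.9.1, 3.9.2]{Lipman}. If $f$ is affine, then $f_*$ commutes with taking homology on $D_{qc}(X)$, and so kills no nonzero object of it.
\item The projection morphism $C\otimes f_*B\to f_*(f^*C\otimes B)$ is an isomorphism for $C\in D_{qc}(Y)$ and $B\in D_{qc}(X)$. On $D_{qc}(X)$, the functor $f_*$ commutes with flat base change \cite[3.9.4, 3.9.5]{Lipman}.
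\item The functor $f_*:D_{qc}(X)\to D_{qc}(Y)$ has a right adjoint $f^!$ \cite[Example 4.2]{Neeman96}. We write $\tr:f_*f^!K\to K$ for the counit.
\item If $f$ is proper, then $f_*$ preserves $D_{b,c}$ \cite[3.2.1]{EGA3}.
\end{enumerate}
\end{facts}

The \emph{cup product} $\lambda:f_*A\otimes f_*B\to f_*(A\otimes B)$ is the morphism adjoint to
$$f^*(f_*A\otimes f_*B)\simeq f^*f_*A\otimes f^*f_*B\to A\otimes B .$$
Both displayed maps are natural and commute with the symmetry and with $\sigma$, so the same holds for $\lambda$. The projection morphism is by definition $\lambda\circ(\eta\otimes1)$.

Fix $K\in D_{qc}(Y)$ and put $L=f^!K$. From now on, $\dual$ means $\dual_L$ on $X$ and $\dual_K$ on $Y$. We push forward a pairing $b:A\otimes B\to L$ by setting
$$\push b=\tr\circ f_*b\circ\lambda:\ f_*A\otimes f_*B\to K .$$
The three properties of $\lambda$ give
\begin{equation}\label{int_eq}
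\push\big(b\circ(u\otimes v)\big)=(\push b)\circ(f_*u\otimes f_*v),\quad
\push(b^t)=(\push b)^t,\quad
\push(b\circ\sigma)=(\push b)\circ\sigma .
\end{equation}

\begin{defi}
For $B\in D(X)$, let $\zeta_B=\ad(\push e_B):f_*\dual B\to\dual f_*B$.
\end{defi}

In other words, $\zeta_B$ is the canonical map $f_*[B,L]\to[f_*B,f_*L]$ followed by the trace. It is thus the morphism used in \cite{CH11} to define the push-forward. Writing $b=e_B\circ(\ad(b)\otimes1)$, we obtain from \eqref{int_eq} and \eqref{nat_eq} that
\begin{equation}\label{key_eq}
\ad(\push b)=\zeta_B\circ f_*\ad(b)\qquad\text{for every pairing }b:A\otimes B\to L .
\end{equation}

\begin{prop}\label{compat_prop}
The pair $(f_*,\zeta)$ satisfies \eqref{a_eq}, \eqref{b_eq} and \eqref{c_eq} on $D(X)$.
\end{prop}
\begin{proof}
Let $b$ be, in turn, $e_B\circ(1\otimes v)$, $e_B^t$ and $e_{TB}\circ\sigma$. The adjoints of these pairings are $\dual v$, $\bid_B$ and $d_B$. By \eqref{key_eq}, $\ad(\push b)$ is therefore the left side of \eqref{a_eq}, \eqref{b_eq} and \eqref{c_eq} respectively. On the other hand, by \eqref{int_eq} the three pairings $\push b$ are
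$$(\push e_B)\circ(1\otimes f_*v),\qquad(\push e_B)^t,\qquad
(\push e_{TB})\circ\sigma=e_{Tf_*B}\circ\sigma\circ(T\zeta_{TB}\otimes1),$$
where the last equality uses the naturality of $\sigma$. By \eqref{nat_eq} and \eqref{transp_eq}, their adjoints are the three right sides.
\end{proof}

\begin{prop}\label{iso_prop}
Assume that $K$ is dualizing and that $f_*$ preserves $D_{b,c}$. If $B\in D_{b,c}(X)$ and $\dual B\in D_{qc}(X)$, then $\zeta_B$ is an isomorphism.
\end{prop}
\begin{proof}
The source and target of $\zeta_B$ lie in $D_{qc}(Y)$. For $C\in D_{qc}(Y)$, the adjunctions and the projection formula give bijections
\begin{align*}
\Hom(C,f_*\dual B)&\simeq\Hom(f^*C\otimes B,L)\simeq\Hom(f_*(f^*C\otimes B),K)\\
&\simeq\Hom(C\otimes f_*B,K)\simeq\Hom(C,\dual f_*B).
\end{align*}
A pairing $b:f^*C\otimes B\to L$ corresponds to $u=f_*\ad(b)\circ\eta$ in the first group. In the last group it corresponds to $\ad\big((\push b)\circ(\eta\otimes1)\big)$, which is $\zeta_B\circ u$ by \eqref{nat_eq} and \eqref{key_eq}. So composition with $\zeta_B$ is bijective for all $C$, and the Yoneda lemma applies.
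\end{proof}

\section{Detecting coherence}\label{coherence_sec}

This section is the geometric part of the proof. It involves no duality.

\begin{prop}\label{detect_prop}
Let $f:X\to Y$ be of finite type and let $M\in D_{qc}(X)$.
\begin{enumerate}
\item If $f_*(P\otimes M)=0$ for all perfect $P$, then $M=0$.
\item If $f_*(P\otimes M)\in D_{b,c}(Y)$ for all perfect $P$, then $M\in D_{b,c}(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Point (1) holds because $\Hom(P,M)\simeq\Hom(\cO_Y,f_*(P^\vee\otimes M))$ and the perfect complexes generate $D_{qc}(X)$.

For (2), let $j:U\to X$ be the inclusion of an affine open that maps into an affine open $V\subset Y$. Finitely many such opens cover $X$, so it suffices to show that $j^*M\in D_{b,c}(U)$. Generators $x_1,\dots,x_n$ of the $\cO(V)$-algebra $\cO(U)$ define a closed immersion $i:U\to\bbA^n_V$. Consider the diagram
$$\xymatrix{
U\ar[r]^-{\gamma}\ar[dr]_j & Z\ar[r]^-q\ar[d]^p & \bbA^n_V\ar[d]^h\\
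 & X\ar[r]_f & Y
}$$
in which $Z=X\times_Y\bbA^n_V$ and $\gamma=(j,i)$. The morphism $h$ is flat, and it is affine since $Y$ is separated. Hence $p$ is affine.

\emph{The complex $\gamma_*\cO_U$ is perfect.} As $q\gamma=i$ is a closed immersion and $q$ is separated, $\gamma$ is a closed immersion. So $Z$ is covered by the two opens $Z\setminus\gamma(U)$ and $p^{-1}(U)=\bbA^n_U$. On the first, $\gamma_*\cO_U$ is zero. On the second, with coordinates $t_1,\dots,t_n$, it is resolved by the Koszul complex of the regular sequence $t_1-x_1,\dots,t_n-x_n$.

\emph{The perfect complexes $p^*P$, for $P$ perfect on $X$, generate $D_{qc}(Z)$.} Indeed, if $\Hom(p^*P,N)\simeq\Hom(P,p_*N)$ vanishes for all $P$, then $p_*N=0$, and so $N=0$ because $p$ is affine.

Now consider the thick subcategory
$$\mathcal S=\{N\in D_{qc}(Z)\mid q_*(N\otimes p^*M)\in D_{b,c}(\bbA^n_V)\}.$$
By flat base change, $q_*(p^*P\otimes p^*M)\simeq h^*f_*(P\otimes M)$. This is bounded coherent by the hypothesis and the flatness of $h$. So $\mathcal S$ contains every $p^*P$. By Facts \ref{cat_facts} (4) it contains every perfect complex, in particular $\gamma_*\cO_U$. The projection formula for $\gamma$ then shows that
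$$q_*(\gamma_*\cO_U\otimes p^*M)\simeq q_*\gamma_*\gamma^*p^*M\simeq i_*j^*M$$
is bounded coherent. Thus the total homology of $j^*M$ is finitely generated over $\cO(V)[t_1,\dots,t_n]$, and hence over its quotient $\cO(U)$.
\end{proof}

\section{Push-forward for Witt groups}\label{push_sec}

We first show that the source of the push-forward is defined when $f$ is proper.

\begin{theo}\label{dualizing_theo}
If $f:X\to Y$ is proper and $K$ is dualizing, then $L=f^!K$ is dualizing.
\end{theo}
\begin{proof}
By Facts \ref{functor_facts} (4), $f_*$ preserves $D_{b,c}$. Let $A\in D_{b,c}(X)$, and suppose for the moment that $\dual A\in D_{qc}(X)$. For every perfect $P$, the complex $\dual(P\otimes A)\simeq P^\vee\otimes\dual A$ of Lemma \ref{twist_lemm} then lies in $D_{qc}(X)$, so Proposition \ref{iso_prop} gives
$$f_*(P^\vee\otimes\dual A)\simeq\dual f_*(P\otimes A)\in D_{b,c}(Y).$$
Every perfect complex has the form $P^\vee$, so $\dual A\in D_{b,c}(X)$ by Proposition \ref{detect_prop} (2). The supposition holds for $A=\cO_X$, and we conclude that $L\in D_{b,c}(X)$. By Facts \ref{cat_facts} (1) it therefore holds for every $A\in D_{b,c}(X)$. Hence $\dual$ preserves $D_{b,c}(X)$.

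Proposition \ref{iso_prop} now shows that $\zeta_B$ and $\zeta_{\dual B}$ are isomorphisms for all $B\in D_{b,c}(X)$. So is $\bid_{f_*B}$, since $K$ is dualizing. By identity \eqref{b_eq} of Proposition \ref{compat_prop}, $f_*\bid_B$ is an isomorphism. Taking $B=P\otimes A$ and using Lemma \ref{twist_lemm}, we find that $f_*(P\otimes\bid_A)$ is an isomorphism for every perfect $P$. By Proposition \ref{detect_prop} (1), the cone of $\bid_A$ is zero.
\end{proof}

\begin{theo}[Calm\`es--Hornbostel]\label{main_theo}
Let $f:X\to Y$ be a morphism of separated noetherian $\bbZ[1/2]$-schemes and let $K$ be a dualizing complex on $Y$. Assume that $f_*$ preserves $D_{b,c}$ and that $f^!K$ is dualizing. Then, for every $i\in\bbZ$, the pair $(f_*,\zeta)$ induces a homomorphism
$$\W^i(X,f^!K)\to\W^i(Y,K),\qquad(A,\phi)\mapsto(f_*A,\,T^i\zeta_A\circ f_*\phi).$$
Both assumptions hold whenever $f$ is proper.
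\end{theo}
\begin{proof}
By Propositions \ref{compat_prop} and \ref{iso_prop}, Lemma \ref{Witt_lemm} applies to $f_*:D_{b,c}(X)\to D_{b,c}(Y)$ and $\zeta$. The last assertion is Facts \ref{functor_facts} (4) together with Theorem \ref{dualizing_theo}.
\end{proof}

\begin{rema}
Compatibility with composition can also be read off from \eqref{key_eq}. Given $g:Y\to Y'$, identify $(gf)_*$ with $g_*f_*$ and $(gf)^!$ with $f^!g^!$. Then $\lambda_{gf}=g_*\lambda_f\circ\lambda_g$ and $\tr_{gf}=\tr_g\circ g_*\tr_f$, so $\push_{gf}\,b=\push_g\push_f\,b$. Taking $b=e_B$ gives $\zeta^{gf}_B=\zeta^g_{f_*B}\circ g_*\zeta^f_B$. Hence, when the push-forwards along $f$ and $g$ are defined, their composite is the push-forward along $gf$.
\end{rema}

\end{document}
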